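\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\D{\mathcal D}
\def\DR{\mathcal D^s_{\rm R}}
\def\DS{\mathcal D^s_{\rm Sr}}
\def\Ds{(-\Delta)^s}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill$\square$\goodbreak\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Sobolev extremals for fractional Neumann Laplacians\\ on half spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small For all $s\in(0,1)$ and $n>2s$, we prove that the Sobolev extremal of the {\em Restricted Neumann Laplacian} on $\R^n_+$ is unique up to symmetries and nondegenerate, and that it is the only positive finite energy solution of the critical equation. For the {\em Semirestricted Neumann Laplacian} we prove hyperbolic radial symmetry, and we show that its Sobolev constant is strictly larger than the {\em Spectral} one.}
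\end{abstract}

\section{Introduction}

Let $\R^n_\pm=\{x\in\R^n~|~\pm x_1>0\}$. For the classical Neumann Laplacian and $n\ge3$, even reflection reduces the Sobolev inequality on $\R^n_+$ to the one on $\R^n$. The extremals are the Aubin--Talenti functions centered on $\partial\R^n_+$, the critical equation has no other positive solutions \cite{CGS}, and these solutions are nondegenerate \cite{BE}. We study the fractional counterparts of these facts.

Throughout the paper $s\in(0,1)$, $n>2s$, and
$$
a=\frac{n-2s}2,\qquad b=\frac{n+2s}2,\qquad p=\frac ba,
$$
so that $p+1=2^*_s$ is the critical exponent. For $Z\subseteq\R^{2n}$ let
$$
\mathcal E_s(u;Z)=\frac12\iint_Z(u(x)-u(y))^2J(x,y)\,dxdy,\qquad J(x,y)=\frac{C_{n,s}}{|x-y|^{n+2s}},
$$
where $C_{n,s}=s4^s\pi^{-n/2}\Gamma(b)/\Gamma(1-s)$. The form $\mathcal E_s(\cdot\,;\R^{2n})$ corresponds to $\Ds$ on $\D^s(\R^n)$. Its Sobolev constant $\mathcal S_s$ is attained by $U_s(x)=(1+|x|^2)^{-a}$, see \cite{Lb}.

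Musina and Nazarov \cite{MN} considered three Neumann forms on the half space: the {\em Restricted}, the {\em Spectral} and the {\em Semirestricted} one,
$$
E_{\rm R}(u)=\mathcal E_s(u;(\R^n_+)^2),\qquad E_{\rm Sp}(u)=\tfrac12\mathcal E_s(\hat u;\R^{2n}),\qquad
E_{\rm Sr}(u)=\mathcal E_s(u;\R^{2n}\setminus(\R^n_-)^2).
$$
Here $\hat u$ is the even extension of $u|_{\R^n_+}$. Let $\DR$ (functions on $\R^n_+$) and $\DS$ (functions on $\R^n$) consist of the functions that belong to $L^{p+1}(\R^n_+)$ and have finite energy $E_{\rm R}$, respectively $E_{\rm Sr}$. Let $\mathcal S^{\rm R}_s$, $\mathcal S^{\rm Sp}_s$, $\mathcal S^{\rm Sr}_s$ be the infima of the ratios of the three forms to $\|u\|^2_{L^{p+1}(\R^n_+)}$.

It is proved in \cite{MN} that $\mathcal S^{\rm R}_s<\mathcal S^{\rm Sp}_s=2^{-2s/n}\mathcal S_s$, that $\mathcal S^{\rm R}_s$ is attained, and that $\mathcal S^{\rm Sr}_s$ is attained if $\mathcal S^{\rm Sr}_s<\mathcal S_s$. The last inequality, conjectured in \cite{MN}, was recently established for all $n$ and $s$ by Cinti, Talluri and Weth \cite{CTW} and by DelaTorre, Dipierro, Pistoia and Valdinoci \cite{DDPV}. The second paper also obtains an extremal that is radial in $(x_2,\dots,x_n)$. For Restricted extremals with Dirichlet conditions see Frank, Jin and Xiong \cite{FJX}. Thus existence is settled. To our knowledge, uniqueness of the Restricted or Semirestricted extremals was not known for any $n$ and $s$.

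\medskip
We write
$$
Au(x)={\rm P.V.}\int_{\R^n_+}(u(x)-u(y))J(x,y)\,dy
$$
for the {\em Restricted Laplacian}, the operator associated with $E_{\rm R}$, and consider weak solutions of
\begin{equation}\label{eq:R}
Au=u^p\quad\text{in }\R^n_+,\qquad u\in\DR,\quad u\ge0,\quad u\not\equiv0.
\end{equation}
Our main result classifies them.

\begin{Theorem}\label{T:main}
There is a positive function $Q\in C^1[0,1]\cap C^\infty[0,1)$, depending only on $n$ and $s$, such that the following holds for
$$
W(x)=\Big(\frac2{|x+e_1|^2}\Big)^aQ\Big(\frac{|x-e_1|^2}{|x+e_1|^2}\Big).
$$
\begin{itemize}
\item[$i)$] The solutions of \eqref{eq:R} are exactly the functions $\lambda^aW(\lambda(x-z))$, with $\lambda>0$ and $z\in\partial\R^n_+$.
\item[$ii)$] The extremals for $\mathcal S^{\rm R}_s$ are exactly the nonzero multiples of these functions.
\item[$iii)$] $Q^{-1/a}$ is increasing and convex, and $(1+t)^aQ(t)$ is nondecreasing.
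\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:nondeg}
The solutions $\phi\in\DR$ of $A\phi=pW^{p-1}\phi$ form the $n$-dimensional space spanned by $x\cdot\nabla W+aW$ and $\partial_2W,\dots,\partial_nW$.
\end{Theorem}

For the {\em Semirestricted Laplacian} we obtain a lower bound for the constant and the full symmetry of solutions. We do not prove uniqueness in this case.

\begin{Theorem}\label{T:Sr}
\begin{itemize}
\item[$i)$] $E_{\rm Sr}(u)\ge E_{\rm Sp}(u)$ for any $u\in\DS$, and $\mathcal S^{\rm Sr}_s>2^{-2s/n}\mathcal S_s$. Hence
$$\mathcal S^{\rm R}_s<\mathcal S^{\rm Sp}_s<\mathcal S^{\rm Sr}_s<\mathcal S_s.$$
\item[$ii)$] Let $u\in\DS$ be a nonnegative, nontrivial solution of the Euler--Lagrange equation
$E_{\rm Sr}(u,\f)=\int_{\R^n_+}u^p\f$, $\f\in\DS$. Then $u\le c(u)U_s$ in $\R^n_+$. After a dilation and a translation along $\partial\R^n_+$, the function $x_1^au$ is a nonincreasing function of $|x-e_1|/|x+e_1|$ in $\R^n_+$.
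\end{itemize}
\end{Theorem}

In Section \ref{S:sym} we show that both forms are invariant under the isometries of the hyperbolic half space, and deduce symmetry by the integral version of moving planes due to Chen, Li and Ou \cite{CLO}. Hyperbolic symmetry was used for local critical equations by Mancini and Sandeep \cite{MS}; see \cite{Wa} for fractional equations on the hyperbolic space.

The key step is the convexity of the radial profile, proved in Section \ref{S:profile} by a two-point maximum principle in dimension $n+2$. Theorems \ref{T:main} and \ref{T:nondeg} follow in Section \ref{S:unique}. In contrast with \cite{FL,FLS}, we need neither an oscillation theorem nor continuation in $s$. We use instead that the Green operator preserves the monotonicity of quotients. This idea goes back to monotone Markov chains \cite{KK}, and a related invariance of the cone of monotone functions was recently applied to the Choquard equation in \cite{XZZ}.

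Theorem \ref{T:Sr} is proved in Section \ref{S:Sr}. Appendix \ref{A:reg} deals with regularity, and Appendix \ref{A:Pi} with the projector onto monotone functions.

\bigskip\noindent
{\small {\bf Notation.} Bilinear forms are denoted by the same symbols as quadratic ones. We put $\Omega^+=\Omega\cap\R^n_+$, and $B$ is the unit ball. The relation $f\asymp g$ means that $f/g$ lies between two positive constants. The letter $c$ denotes various positive constants, and $F$ is the Gauss hypergeometric function. For a M\"obius map $T$ with conformal factor $|T'|$ we put $u^T=|T'|^a\,u\circ T$.}

\section{M\"obius invariance and symmetry}\label{S:sym}

In this section $(\D,E)$ is either $(\DR,E_{\rm R})$ or $(\DS,E_{\rm Sr})$, and $Z$ is the domain of integration in $E$. A {\em solution} is a nonnegative, nontrivial $u\in\D$ such that $E(u,\f)=\int_{\R^n_+}u^p\f$ for all $\f\in\D$.

We take the following facts from \cite[Sections 2 and 4]{MN}. The form $E$ makes $\D$ a Hilbert space, embedded in $L^{p+1}(\R^n_+)$. The space $\DR$ consists of the restrictions of functions in $\D^s(\R^n)$. Moreover $\DS=\D^s(\R^n)+L^2(\R^n_-;|x_1|^{-2s}dx)$, and on the second summand
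$$
E_{\rm Sr}(g)=\gamma_s\int|x_1|^{-2s}g^2,\qquad \gamma_s=\frac{2^{2s-1}\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(1-s)}.
$$
Since $n>2s$, it follows that $C_0^\infty(\R^n\setminus\{0\})$ is dense in $\D$. Finally,
\begin{equation}\label{eq:A}
Au=\Ds(\chi_{\R^n_+}u)-\gamma_sx_1^{-2s}u\qquad\text{in }\R^n_+.
\end{equation}

Let $\mathcal M$ be the group of M\"obius maps that preserve $\R^n_+$. It is the isometry group of the hyperbolic metric $x_1^{-2}dx^2$, and is generated by the dilations, the Euclidean motions fixing $x_1$, and the inversion $x/|x|^2$. For $T\in\mathcal M$ we have $(Tx)_1=|T'(x)|x_1$. So \eqref{eq:A} and the conformal covariance of $\Ds$ give, pointwise,
\begin{equation}\label{eq:cov}
A(u^T)=|T'|^b(Au)\circ T.
\end{equation}

We need two more formulae. First, let $\theta$ be even in $x_1$, integrable against $(1+|x|)^{-n-2s}$, and smooth near a compact set $X$. The integrals $\int_{\R^n_+\setminus B_\eps(x)}(\theta(x)-\theta(y))J\,dy$ are bounded uniformly in $\eps\in(0,1)$ and $x\in X^+$. Indeed, in the linear term of the Taylor expansion the tangential part cancels, while $|\partial_1\theta(x)|\le cx_1$ compensates a factor that is $O(1/x_1)$. Therefore $A\theta$ is bounded on $X^+$ and
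\begin{equation}\label{eq:parts}
E_{\rm R}(\theta,\f)=\int_{\R^n_+}\f\,A\theta\qquad\text{for smooth $\f$ supported in $X$.}
\end{equation}
Second, for $w>0$ put
$$
E_w(h)=\frac12\iint_{(\R^n_+)^2}(h(x)-h(y))^2w(x)w(y)J(x,y)\,dxdy.
$$
An algebraic identity between the integrands gives
\begin{equation}\label{eq:picone}
E_{\rm R}(u)=E_w(u/w)+E_{\rm R}(w,u^2/w).
\end{equation}

\begin{Lemma}\label{L:inv}
If $T\in\mathcal M$ and $u\in\D$, then $u^T\in\D$ and $E(u^T)=E(u)$. In particular $\mathcal M$ maps solutions to solutions.
\end{Lemma}

\proof
It suffices to take $T(x)=x/|x|^2$ and $u\in C_0^\infty(\R^n\setminus\{0\})$. Let $\theta=|x|^{-2a}=1^T$. A change of variables gives $E_{\rm R}(u^T)=E_\theta(u/\theta)$. Since $A\theta=0$ by \eqref{eq:cov}, formulae \eqref{eq:parts} and \eqref{eq:picone} show that $E_\theta(u/\theta)=E_{\rm R}(u)$. The same argument applies on $\R^n_-$. As $\mathcal E_s(u;\R^{2n})$ is invariant, so is $E_{\rm Sr}(u)=\mathcal E_s(u;\R^{2n})-\mathcal E_s(u;(\R^n_-)^2)$.
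\QED

The function
$$V=AU_s/U_s^p$$
is bounded on $B^+$ and invariant under the inversion, so it is bounded on $\R^n_+$. By \eqref{eq:parts} and density, $AU_s=VU_s^p$ holds weakly in $\DR$.

\begin{Lemma}\label{L:gs}
Let $w\in\DR$ and $w\asymp U_s$. Assume that $Aw=f$ weakly, with $|f|\le cU_s^p$. Then
\begin{equation}\label{eq:gs}
E_{\rm R}(hw)=E_w(h)+\int_{\R^n_+}h^2fw\qquad\text{whenever }hw\in\DR.
\end{equation}
If $f\asymp U_s^p$ and the right hand side is finite, then $hw\in\DR$.
\end{Lemma}

\proof
For $hw\in C_0^\infty(\R^n)$ this is \eqref{eq:picone}. The general case follows by density, because $\int h^2|f|w\le c\|hw\|^2_{p+1}$. For bounded $h$, the last claim follows from
$$|(hw)(x)-(hw)(y)|\le\sqrt{w(x)w(y)}\,|h(x)-h(y)|+\|h\|_\infty|w(x)-w(y)|.$$
For general $h$, truncate and use \eqref{eq:gs} to bound the truncations in $\DR$.
\QED

The next lemma is proved in Appendix \ref{A:reg}.

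\begin{Lemma}\label{L:reg}
Any solution $u$ is bounded, and in $\R^n_+$ it is smooth, positive and satisfies $u\le cU_s$. In the Restricted case, moreover, $u\asymp U_s$, $u\in C^1(\overline{\R^n_+})$ and $\partial_1u=0$ on $\partial\R^n_+$.
\end{Lemma}

\begin{Lemma}\label{L:sym}
If $u$ is a solution, then $v=x_1^au$ is a nonincreasing function of the hyperbolic distance from some point of $\R^n_+$.
\end{Lemma}

\proof
Let $\sigma\in\mathcal M$ be the reflection in a sphere or hyperplane orthogonal to $\partial\R^n_+$, and let $\Sigma$ be one of its two sides. Put $w=u^\sigma-u$, so that $x_1^aw=v\circ\sigma-v$ in $\R^n_+$. We have
$$
J^\sigma(x,y):=|\sigma'(y)|^bJ(x,\sigma y)<J(x,y)\qquad\text{for }x,y\in\Sigma.
$$
For the unit sphere this follows from $|y|^2|x-\sigma y|^2-|x-y|^2=(1-|x|^2)(1-|y|^2)$.

We claim that $\f=\chi_\Sigma w_+$ belongs to $\D$ and $E(\f)\le E(w,\f)$. First let $w$ be any function in $C_0^\infty$ with $w^\sigma=-w$. Then $\f$ and $\psi=\chi_\Sigma w_-$ are Lipschitz, and $w=\f-\f^\sigma-\psi+\psi^\sigma$. Since $E(\f_1,\f_2)=-\iint_Z\f_1(x)\f_2(y)J$ when $\f_1\f_2=0$, we get
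$$
E(w,\f)\ge E(\f)+\iint_{Z\cap\Sigma^2}\f(x)\psi(y)(J-J^\sigma)\ge E(\f).
$$
In general, approximate $u$ by functions in $C_0^\infty$ that vanish near the pole of $\sigma$. The corresponding functions $\f$ are bounded in $\D$ by the last inequality, and the claim follows by weak convergence.

Now the equation and the H\"older and Sobolev inequalities give
$$
E(\f)\le p\int_{\R^n_+}(u^\sigma)^{p-1}\f^2\le c\Big(\int_{\Sigma^+\cap\{w>0\}}(u^\sigma)^{p+1}\Big)^{2s/n}E(\f).
$$
This proves the first of the following facts, with $c_0=c_0(n,s)>0$.
\begin{itemize}
\item[(a)] If $\int_{\Sigma^+\cap\{w>0\}}(u^\sigma)^{p+1}<c_0$, then $w\le0$ in $\Sigma$.
\item[(b)] If $w\le0$ in $\Sigma^+$, then either $w\equiv0$ or $w<0$ in $\Sigma^+$.
\end{itemize}
To check (b), note that $w\le0$ in $\Sigma$ by (a). At a zero $x\in\Sigma^+$ of $w$, the equation reads $\int_\Sigma|w|(J-J^\sigma)(x,y)\,dy=0$, with $\Sigma^+$ in place of $\Sigma$ in the Restricted case.

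By Lemma \ref{L:reg}, $v$ tends to $0$ at hyperbolic infinity, so it has a maximum point $P_0$. Let $P_\tau$, $\tau\in\R$, be a unit speed geodesic through $P_0$. Define $w_\tau$ by the reflection in the hyperbolic hyperplane orthogonal to the geodesic at $P_\tau$, and let $\Sigma_\tau$ be the side containing $P_{\tau+1}$. By (a), $w_\tau\le0$ in $\Sigma_\tau$ for $\tau\ll0$. Let $(-\infty,\tau_0)$ be the maximal interval where this holds.

If $v$ attains its maximum at $P_{\tau_*}$, then $\tau_0\le\tau_*$. Otherwise (b) would give $w_\tau\equiv0$ for all $\tau\in(\tau_*,\tau_0)$, and $v$ would be periodic along the geodesic. In particular $\tau_0\le0$.

By continuity $w_{\tau_0}\le0$ in $\Sigma^+_{\tau_0}$. If the inequality were strict, the integral in (a) would tend to $0$ as $\tau\to\tau_0$, contradicting the maximality of $\tau_0$. So $w_{\tau_0}\equiv0$. Then $P_{2\tau_0}$ is a maximum point too, whence $\tau_0\le2\tau_0$ and $\tau_0=0$. Thus $v$ is symmetric in every hyperplane through $P_0$, and $v(P_\tau)$ is nondecreasing for $\tau\le0$.
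\QED

\section{Restricted Laplacian: convexity of the profile}\label{S:profile}

The involution $\Phi(\xi)=2(\xi+e_1)/|\xi+e_1|^2-e_1$ maps $B$ onto $\R^n_+$ and $0$ to $e_1$. If $x=\Phi(\xi)$ and $t=|\xi|^2$, then
$$
t=\frac{|x-e_1|^2}{|x+e_1|^2}=\tanh^2\frac r2,\qquad x_1=|\Phi'(\xi)|\,\frac{1-t}2,
$$
where $r$ is the hyperbolic distance from $x$ to $e_1$.

We transplant functions to $B$ as follows: elements of $\DR$ with the weight $|\Phi'|^a$, right hand sides with the weight $|\Phi'|^b$, and quotients with no weight. The integrals in \eqref{eq:gs} keep their form, with $B$ in place of $\R^n_+$. A function is {\em radial} if its transplant depends only on $t$. We then use the same letter for the function and for its {\em profile} on $[0,1]$. The profile of $U_s$ is $(1+t)^{-a}$.

A solution of \eqref{eq:R} is {\em centered} if it is radial and $(1-t)^au(t)$ is nonincreasing. By Lemma \ref{L:sym}, any solution is centered after a dilation and a translation. By Lemma \ref{L:reg}, a centered solution satisfies
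\begin{equation}\label{eq:bc}
u\in C^1[0,1]\cap C^\infty[0,1),\qquad u>0\ \text{ on }[0,1],\qquad u'(1)=-\frac a2u(1).
\end{equation}
The last condition says that $u/U_s$ has zero normal derivative.

Let $L_d$ be the action of $\Ds$ in $\R^d$ on functions of $t=|\xi|^2$. For a profile $q$, extended by zero to $t>1$, put
$$A_dq=L_dq-4^s\gamma_s(1-t)^{-2s}q.$$
By \eqref{eq:A}, $A$ acts on profiles as $A_n$.

For $\xi\in\R^d$ and $t=|\xi|^2<z$, the mean of $|\xi-\eta|^{-d-2s}$ over the sphere $|\eta|^2=z$ is
\begin{equation}\label{eq:mean}
z^{-\frac d2-s}F\big(\tfrac d2+s,1+s;\tfrac d2;t/z\big).
\end{equation}
Define
$$
m(t)=(1-t)^{-1-2s},\qquad y(t)=\frac{F(-s,a;\frac n2+1;t)}{F(-s,a;\frac n2+1;1)},\qquad\Psi=my.
$$
By Euler's transformation, $\Psi$ is a positive multiple of $F(b+1,1+s;\frac n2+1;\cdot)$. Hence the kernel of $L_{n+2}$ with respect to $dz$ is $c_*K(t,z)$, where
$$
K(t,z)=\begin{cases}z^{-1-s}\,\Psi(t/z)&\text{if }t<z,\\ z^{n/2}\,t^{-b-1}\,\Psi(z/t)&\text{if }z<t.\end{cases}
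$$
Gauss' formula for $F$ at $1$ and the duplication formula give
$$
c_*=\tfrac12C_{n+2,s}|\mathbb S^{n+1}|\,F(-s,a;\tfrac n2+1;1)=\frac{s4^s\,\Gamma(1+2s)}{\Gamma(1-s)\Gamma(1+s)}=2s4^s\gamma_s.
$$
We shall use the following properties.
\begin{itemize}
\item[(K1)] The Taylor coefficients of $\Psi$ are positive and increasing. So $\Psi(t)$ and $(1-t)\Psi(t)$ are increasing, and $\log\Psi(e^\tau)$ is convex in $\tau<0$.
\item[(K2)] All Taylor coefficients of $y$ but the first are negative. So $y$ is decreasing and concave. Moreover $y(1)=1$ and, by Gauss' formula, $y'(1)=-a/2$.
\end{itemize}

For $k\in\R$ let
$$\ell_k(t)=1-k(1-t),\qquad D^\alpha_k=\ell_k\partial_t+\alpha k.$$
Note that $D^a_kq=\ell_k^{1-a}(\ell_k^aq)'$ where $\ell_k>0$. By (K2), the concave function $\log(y\ell_{1/2}^a)$ vanishes at $1$ together with its derivative. Hence
\begin{equation}\label{eq:y}
y\le\ell_{1/2}^{-a}\qquad\text{on }[0,1].
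\end{equation}

\begin{Lemma}\label{L:comm}
If $q\in C^1[0,1]\cap C^\infty[0,1)$ and $k\in\R$, then
\begin{equation}\label{eq:comm}
D^b_kA_nq=A_{n+2}(D^a_kq)+c_*m\,\big(q(1)y-q\big)\qquad\text{on }[0,1).
\end{equation}
\end{Lemma}

\proof
Bochner's relation states that $\Ds[\xi_1f(|\xi|^2)]=\xi_1(L_{n+2}f)(|\xi|^2)$ in $\R^n$, see e.g.\ \cite{DKK}. Since $\Ds$ commutes with $\partial_{\xi_1}$, it gives $\partial_tL_n=L_{n+2}\partial_t$ on smooth compactly supported profiles. Conjugating by the Kelvin transforms of $\R^n$ and $\R^{n+2}$ we obtain $(t\partial_t+b)L_n=L_{n+2}(t\partial_t+a)$. Thus $D^b_kL_n=L_{n+2}D^a_k$.

By mollifying near $t=1$, this identity extends on $[0,1)$ to the profile $q\chi_{[0,1]}$. Now $D_k^a(q\chi_{[0,1]})=(D^a_kq)\chi_{[0,1]}-q(1)\delta_1$, and the last term contributes $c_*q(1)K(t,1)=c_*q(1)m(t)y(t)$. To conclude, use
$$D^b_k\big[(1-t)^{-2s}q\big]=(1-t)^{-2s}D^a_kq+2s\,mq$$
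and $c_*=2s4^s\gamma_s$.
\QED

Take $k=\frac12$ and $q=\ell_{1/2}^{-a}$, which is a multiple of $U_s$. Then $D^a_kq=0$, and the left hand side of \eqref{eq:comm} is a positive multiple of $V'$. So \eqref{eq:y} shows that
\begin{equation}\label{eq:V}
V\text{ is nonincreasing in }t.
\end{equation}

\begin{Lemma}\label{L:convex}
Let $u$ be a centered solution. Then $u^{-1/a}$ is increasing and convex, and $(1+t)^au$ is nondecreasing. Moreover, the function
$$\beta_u=-\frac d{dr}\log(x_1^au)$$
is strictly increasing in $t$, and $0\le\beta_u\le a$.
\end{Lemma}

\proof
The function $\omega=au-(1-t)u'=D^a_1u-D^a_0u$ is nonnegative, because $u$ is centered. We have $D^b_k(u^p)=pu^{p-1}D^a_ku$. Subtracting \eqref{eq:comm} for $k=0$ from \eqref{eq:comm} for $k=1$, we get $A_{n+2}\omega=pu^{p-1}\omega$. At a zero $t<1$ of $\omega$ this would give $\int_0^1\omega K(t,z)\,dz=0$, which is impossible since $\omega(1)>0$. So $\omega>0$ on $[0,1]$, and we can define
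$$
\kappa=-u'/\omega\in C[0,1]\cap C^\infty[0,1).
$$
Then $D^a_ku=(k-\kappa)\omega$, and $\kappa(1)=\frac12$ by \eqref{eq:bc}.

Let $t\in[0,1)$ be a local extremum point of $\kappa$, and put $k=\kappa(t)$. Since $D^a_ku(t)=0$, formula \eqref{eq:comm} becomes
\begin{equation}\label{eq:key}
\int_0^1(\kappa(z)-k)\,\omega(z)K(t,z)\,dz+u(1)K(t,1)=m(t)u(t),
\end{equation}
and the integral converges absolutely. Below we write $\ell=\ell_k$ and $H=\ell^au$. Thus $(\kappa-k)\omega=-\ell^{1-a}H'$ where $\ell>0$, and $H(1)=u(1)$.

\medskip\noindent{\em Step 1: $\kappa>0$.} Suppose that $k=\min\kappa=\kappa(t)\le0$. Then $t<1$, $H'\le0$, and $\ell\ge1$ is nonincreasing. For $z\in(t,1]$ we have $\ell(z)^{1-a}\ge\ell(t)^{-a}$ and $K(t,z)\ge K(t,1)$. Dropping the integral over $(0,t)$ in \eqref{eq:key}, we find
$$
m(t)u(t)\ge\ell(t)^{-a}K(t,1)\Big(\int_t^1|H'|\,dz+H(1)\Big)=m(t)y(t)u(t).
$$
This contradicts $y(t)>1$.

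\medskip\noindent{\em Step 2: $\kappa\le\frac12$.} Suppose that $k=\max\kappa=\kappa(t)>\frac12$. Then $t<1$ and $\ell(t)=au(t)/\omega(t)>0$. On $(t,1]$ we have $H'\ge0$ and $\frac{z-t}{1-t}\le\ell(z)\le1$. By (K1), $(z-t)K(t,z)=z^{-s}(1-t/z)\Psi(t/z)$ is decreasing in $z$. Hence
$$\ell(z)^{1-a}K(t,z)\ge\ell(z)K(t,z)\ge K(t,1).$$
Dropping again the integral over $(0,t)$, which is now nonpositive, we find
$$
m(t)u(t)\le K(t,1)\Big(H(1)-\int_t^1H'\,dz\Big)=m(t)y(t)\ell(t)^au(t).
$$
This contradicts \eqref{eq:y}, because $\ell(t)<\ell_{1/2}(t)$.

\medskip\noindent{\em Step 3: $\kappa$ is nondecreasing.} Suppose not, and let $t_1<t_2$ maximize $\kappa(t_1)-\kappa(t_2)=:\delta>0$. By Step 2, $t_2<1$. Put $k_i=\kappa(t_i)$ and $K_i=K(t_i,\cdot)$. By maximality,
$$\kappa\le k_1\ \text{ on }[0,t_2],\qquad \kappa\ge k_2\ \text{ on }[t_1,1].$$
So \eqref{eq:key} holds at both points. We take $\ell=\ell_{k_2}$, so that $H$ is nonincreasing on $[t_1,1]$. Let $m_i,y_i,\theta_i$ be the values of $m,y,\ell^{-a}$ at $t_i$.

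For $\lambda\in(0,1]$, subtract \eqref{eq:key} at $t_1$ from $\lambda$ times \eqref{eq:key} at $t_2$. The function that multiplies $\omega$ in the integral is $\lambda(\kappa-k_2)K_2+(k_1-\kappa)K_1$. We examine it on three intervals.
\begin{itemize}
\item On $(0,t_1)$ it equals $(k_1-\kappa)(K_1-\lambda K_2)+\lambda\delta K_2$. This is positive, since $K_1\ge K_2$ there.
\item On $(t_1,t_2)$ both of its terms are nonnegative.
\item On $(t_2,1)$ it equals $(\kappa-k_2)(\lambda K_2-K_1)+\delta K_1$.
\end{itemize}
Therefore, with $N=\ell^{1-a}(\lambda K_2-K_1)$,
$$
\int_{t_2}^1|H'|N\,dz+H(1)N(1)<\lambda m_2u(t_2)-m_1u(t_1)\le(\lambda m_2\theta_2-m_1\theta_1)H(t_2).
$$
Since $\int_{t_2}^1|H'|\,dz+H(1)=H(t_2)$, we infer that
\begin{equation}\label{eq:N}
\inf_{(t_2,1]}N<\lambda m_2\theta_2-m_1\theta_1.
\end{equation}
We reach a contradiction by a suitable choice of $\lambda$. Recall that $0<k_2\le\frac12$.

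{\em Case $y_1\ge\theta_1$.} Take $\lambda=1$. Then
$$
N(z)=\frac{\ell(z)}z\cdot\ell(z)^{-a}\cdot z^{-s}\big(\Psi(t_2/z)-\Psi(t_1/z)\big)
$$
is a product of three positive decreasing factors, by (K1). So $N\ge N(1)=m_2y_2-m_1y_1$, and \eqref{eq:N} gives $m_2(y_2-\theta_2)<m_1(y_1-\theta_1)$. On the other hand, $y-\ell^{-a}$ is concave and vanishes at $1$. Hence
$$
\frac{y_2-\theta_2}{1-t_2}\ge\frac{y_1-\theta_1}{1-t_1}\ge0,
$$
which implies $m_2(y_2-\theta_2)\ge m_1(y_1-\theta_1)$, a contradiction.

{\em Case $y_1<\theta_1$.} Take $\lambda=\Psi(t_1)/\Psi(t_2)=m_1y_1/(m_2y_2)$. By (K1), $\lambda<1$ and $\Psi(t_2/z)/\Psi(t_1/z)\ge1/\lambda$ on $(t_2,1]$. So $N\ge0$, and \eqref{eq:N} gives $y_2/\theta_2<y_1/\theta_1$. On the other hand, $\log(y\ell^a)$ is concave, is negative at $t_1$ and vanishes at $1$. Hence it is larger at $t_2$ than at $t_1$, a contradiction.

\medskip\noindent{\em Conclusion.} For $\rho=u^{-1/a}$ we have
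$$
\frac{\rho'}\rho=\frac\kappa{1-\kappa(1-t)}\in\Big(0,\frac1{1+t}\Big],\qquad\kappa'=\frac{\rho\rho''}{(\rho+(1-t)\rho')^2}.
$$
This proves the first assertions. Since $dt/dr=\sqrt t(1-t)$, we have $\beta_u=\sqrt t\,\omega/u$, that is,
$$a/\beta_u=(1-\kappa)t^{-1/2}+\kappa t^{1/2}.$$
The right hand side equals $1$ at $t=1$. On $(0,1)$ its derivative is
$-\kappa'(1-t)t^{-1/2}-\frac12t^{-3/2}(1-\kappa-\kappa t)<0$.
\QED

\section{Restricted Laplacian: proof of Theorems \ref{T:main} and \ref{T:nondeg}}\label{S:unique}

For $f\in L^{(p+1)/p}(\R^n_+)$ let $Gf\in\DR$ be the weak solution of $Aw=f$. The operator $G$ is continuous. It preserves nonnegativity, as one sees by testing with $w_-$, and it preserves radial symmetry by Lemma \ref{L:inv}. Since $\mathcal S^{\rm R}_s$ is attained \cite[Theorem 1.1]{MN}, problem \eqref{eq:R} has a solution. Comparison with this solution shows that $f\asymp U_s^p$ implies $Gf\asymp U_s$.

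We call a radial right hand side $f$ {\em admissible} if its profile satisfies
$$
f\asymp1,\qquad f\text{ is nonincreasing},\qquad t^bf\text{ is nondecreasing}.
$$
By Lemma \ref{L:convex}, $u^p$ is admissible for any centered solution $u$. Given an admissible $f$, put $w=Gf$ and $d\mu=fw\,d\xi$. Let $\Pi$ be the metric projector, in the radial subspace of $L^2(\mu)$, onto the closed convex cone of functions that are nondecreasing in $t$. It is nonexpansive, and $h-\Pi h$ is orthogonal to $\Pi h$ and to the constants. The next lemma is proved in Appendix \ref{A:Pi}.

\begin{Lemma}\label{L:Pi}
For any radial $h\in L^2(\mu)$ we have $E_w(\Pi h)+E_w(h-\Pi h)\le E_w(h)$.
\end{Lemma}

\begin{Lemma}\label{L:order}
Let $f$ be admissible, and let $\eta$ be radial, bounded and monotone. Then $G(\eta f)/Gf$ is monotone in the same sense as $\eta$.
\end{Lemma}

\proof
We may assume that $\eta$ is nondecreasing. By Lemma \ref{L:gs}, $h=G(\eta f)/w$ is the unique minimizer of $E_w(h)+\int(h-\eta)^2d\mu$. Replacing $h$ by $\Pi h$ increases neither term, by Lemma \ref{L:Pi} and because $\Pi\eta=\eta$. Hence $h=\Pi h$.
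\QED

We also need the derivatives of a centered solution $u$ along the symmetry group. From $\cosh r=(1+|x|^2)/(2x_1)$ one computes $x\cdot\nabla r=-\xi_1/|\xi|$ and $\partial_jr=\xi_j/|\xi|$ for $j\ge2$. So the functions $\phi_1^u=x\cdot\nabla u+au$ and $\phi_j^u=-\partial_ju$, $j\ge2$, are given by
\begin{equation}\label{eq:phi}
\phi_j^u=u\,\beta_u\,\frac{\xi_j}{|\xi|},\qquad j=1,\dots,n.
\end{equation}
Put $u_\lambda(x)=\lambda^au(\lambda x)$. Since $\beta_u\le a$, we have $|\log(u_\lambda/u)|\le a|\log\lambda|$, and a similar bound holds for translations. By dominated convergence we can differentiate the identity $u_\lambda=G(u_\lambda^p)$, and its analogue for translations. We obtain
\begin{equation}\label{eq:lin}
\phi^u_j\in\DR,\qquad A\phi_j^u=pu^{p-1}\phi_j^u.
\end{equation}

\bigskip\noindent{\bf Proof of Theorem \ref{T:main}.}
Define a sequence of radial functions by
\begin{equation}\label{eq:iter}
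q_0=\frac{U_s}{\|U_s\|_{p+1}},\qquad q_{j+1}=\lambda_jG(q_j^p),\qquad\lambda_j=\|G(q_j^p)\|^{-1}_{p+1},
\end{equation}
with norms taken over $\R^n_+$. Let $u$ be any centered solution. We claim that, for all $j\ge0$,
\begin{equation}\label{eq:claim}
q_j/u\ \text{ is nonincreasing},\qquad q_{j+1}/q_j\ \text{ is nondecreasing}.
\end{equation}
For $j=0$ the first assertion is contained in Lemma \ref{L:convex}. The second one follows from $q_0=G(\eta q_0^p)$, where $\eta$ is a positive multiple of $V$, together with \eqref{eq:V} and Lemma \ref{L:order}.

Suppose that \eqref{eq:claim} holds up to $j-1$. Then $q_{j-1}$ is nonincreasing and $(1+t)^aq_{j-1}$ is nondecreasing, so $q_{j-1}^p$ is admissible. Apply Lemma \ref{L:order} with $f=u^p$ and $\eta=(q_{j-1}/u)^p$, and then with $f=q_{j-1}^p$ and $\eta=(q_j/q_{j-1})^p$. This gives \eqref{eq:claim} for $j$.

By \eqref{eq:claim}, the profiles $\log q_j$ are Lipschitz, and their derivatives lie in $[-a,0]$ and increase with $j$. In view of the normalization, the profiles $q_j$ converge uniformly to a positive nonincreasing function $q$. Then $\lambda_j\to\lambda>0$ and $q=\lambda G(q^p)$. Thus $Q=\lambda^{1/(p-1)}q$ is the profile of a centered solution $W$. It does not depend on $u$, and $Q/u$ is nonincreasing.

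Test the equation for $W$ with $u$, and the one for $u$ with $W$. Do the same with the equations \eqref{eq:lin} for $\phi_j^W$ and $\phi_j^u$, and sum over $j$. By \eqref{eq:phi} we obtain
$$
\int_B(Q^{p-1}-u^{p-1})\,Qu\,d\xi=0,\qquad\int_B(Q^{p-1}-u^{p-1})\,Qu\,\beta_W\beta_u\,d\xi=0.
$$
Choose $t_0\in[0,1]$ such that $Q\ge u$ for $t<t_0$ and $Q\le u$ for $t>t_0$. By Lemma \ref{L:convex}, $\beta_W\beta_u$ is strictly increasing. Hence the function
$$(Q^{p-1}-u^{p-1})\,Qu\,\big(\beta_W\beta_u-(\beta_W\beta_u)(t_0)\big)$$
is nonpositive. Its integral is zero, so $u=Q$. This proves $i)$, and $iii)$ follows from Lemma \ref{L:convex}.

If $u$ changes sign, then $E_{\rm R}(|u|)<E_{\rm R}(u)$. So any extremal is a multiple of a solution of \eqref{eq:R}. Extremals exist, and all solutions have the same Sobolev quotient by $i)$. This proves $ii)$.
\QED

\begin{Remark}
The proof is constructive. The iteration \eqref{eq:iter} converges to the normalized extremal, and $\mathcal S^{\rm R}_s=\lim\lambda_j$.
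\end{Remark}

\noindent{\bf Proof of Theorem \ref{T:nondeg}.}
We work in $B$, with $w=W$, $d\mu=W^{p+1}d\xi$ and $\beta=\beta_W$. Since $W$ is an extremal, the second variation and Lemma \ref{L:gs} give
\begin{equation}\label{eq:gap}
E_W(h)\ge(p-1)\int h^2d\mu\qquad\text{if }\int h\,d\mu=0.
\end{equation}
Moreover, $\phi=hW$ solves the linearized equation if and only if $h$ has mean zero and gives equality in \eqref{eq:gap}. By \eqref{eq:phi} and \eqref{eq:lin}, the $n$ independent functions $\beta\xi_j/|\xi|$ have this property. Let $h$ be another such function, orthogonal to all of them in $L^2(\mu)$. We have to show that $h=0$.

Fix a unit vector $e$, and let $\sigma$ be the reflection in $e^\perp$. Put $B_e=\{\xi\in B~|~\xi\cdot e>0\}$ and $J^\sigma(\xi,\eta)=J(\xi,\sigma\eta)$. The odd function $g=h-h\circ\sigma$ gives equality in \eqref{eq:gap}, and
$$
E_W(g)=\iint_{B_e\times B_e}W(\xi)W(\eta)\Big[\big(g(\xi)^2+g(\eta)^2\big)(J+J^\sigma)-2g(\xi)g(\eta)(J-J^\sigma)\Big]d\xi d\eta.
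$$
Here $J>J^\sigma$. If $g$ changed sign in $B_e$, the odd function $|g|\,{\rm sgn}(\xi\cdot e)$ would violate \eqref{eq:gap}. So $g$ has one sign in $B_e$. As it is orthogonal to $\beta\,\xi\cdot e/|\xi|$, it vanishes. Since $e$ is arbitrary, $h$ is radial.

Suppose that $h\ne0$. If $\Pi h=\Pi(-h)=0$, then $h$ is orthogonal to all monotone functions, which is impossible. So we may assume that $g:=\Pi h\ne0$. The functions $g$ and $h-g$ have mean zero and are orthogonal. By Lemma \ref{L:Pi} and \eqref{eq:gap},
$$
(p-1)\int h^2d\mu=E_W(h)\ge E_W(g)+E_W(h-g)\ge(p-1)\int h^2d\mu.
$$
Hence $g$ gives equality in \eqref{eq:gap}, and $\phi=gW$ solves the linearized equation.

The dilated function $\phi_\lambda$ solves $A\phi_\lambda=pW_\lambda^{p-1}\phi_\lambda$. Comparing with \eqref{eq:lin} we get
$$\int_{\R^n_+}(W_\lambda^{p-1}-W^{p-1})\,\phi_\lambda\,\phi_1^W=0.$$
Divide by $\lambda-1$ and let $\lambda\to1$. Since $\phi_\lambda\to\phi$ in $L^{p+1}$, we obtain $\int W^{p-2}(\phi_1^W)^2\phi=0$. By \eqref{eq:phi} this means $\int g\beta^2d\mu=0$. But $g$ is nondecreasing, nonzero and has mean zero, while $\beta^2$ is strictly increasing. So $\int g\beta^2d\mu>0$, a contradiction.
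\QED

\section{Semirestricted Laplacian and proof of Theorem \ref{T:Sr}}\label{S:Sr}

Statement $ii)$ is contained in Lemmata \ref{L:reg} and \ref{L:sym}, because dilations and translations along $\partial\R^n_+$ act transitively on $\R^n_+$.

To prove $i)$, write $x=(x_1,x')$, $\bar x=(-x_1,x')$ and $\bar J(x,y)=J(x,\bar y)$. For $u\in\DS$ and $x\in\R^n_+$ put $f(x)=u(x)$ and $g(x)=u(\bar x)$. All double integrals below are over $(\R^n_+)^2$. We have
$$
E_{\rm Sr}(u)=E_{\rm R}(f)+\iint(f(x)-g(y))^2\bar J,\qquad E_{\rm Sp}(u)=E_{\rm R}(f)+\frac12\iint(f(x)-f(y))^2\bar J.
$$
Symmetrizing in $x$ and $y$, we find
\begin{equation}\label{eq:diff}
E_{\rm Sr}(u)-E_{\rm Sp}(u)=\frac12\iint(g(x)-g(y))^2\bar J+\iint(f-g)(x)\,(f-g)(y)\,\bar J.
\end{equation}
Since $u-\hat u\in\DS$ vanishes on $\R^n_+$, we have $f-g\in L^2(\R^n_+;x_1^{-2s}dx)$. The last form in \eqref{eq:diff} is bounded on this space, because $\int\bar J\,dy=\gamma_sx_1^{-2s}$. It is nonnegative by reflection positivity (compare with \cite{FLi}). Indeed, the Laplace transform on the light cone gives
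$$
\bar J(x,y)=c\iint_{\{|\zeta|<\tau\}}e^{-\tau(x_1+y_1)+i\zeta\cdot(x'-y')}(\tau^2-|\zeta|^2)^s\,d\zeta d\tau,\qquad\zeta\in\R^{n-1}.
$$
Thus $E_{\rm Sr}\ge E_{\rm Sp}$.

By \cite{CTW,DDPV}, $\mathcal S^{\rm Sr}_s<\mathcal S_s$ and $\mathcal S_s^{\rm Sr}$ is attained by some $u\ge0$. By \cite[Section 4]{MN}, $u\in L^{p+1}(\R^n)$ and
\begin{equation}\label{eq:P}
u(x)=\gamma_s^{-1}|x_1|^{2s}\int_{\R^n_+}u(y)J(x,y)\,dy\qquad\text{for }x\in\R^n_-.
\end{equation}
Hence $g$ is positive and belongs to $L^{p+1}$, so it is not constant. Now \eqref{eq:diff} gives $E_{\rm Sr}(u)>E_{\rm Sp}(u)$, and $\mathcal S^{\rm Sr}_s>\mathcal S^{\rm Sp}_s$.
\QED

\noindent{\bf Conjecture.} {\em Statements $i)$, $ii)$ of Theorem \ref{T:main} and Theorem \ref{T:nondeg} also hold for the Semirestricted Laplacian.}

\medskip
Our argument does not seem to extend to this case. The Semirestricted problem on the half line has oscillating homogeneous solutions \cite{DRVW}, so quotients of solutions cannot be expected to be monotone near the boundary. For a related subcritical problem in a weakly nonlocal regime see \cite{DMV}.

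\appendix

\section{Regularity}\label{A:reg}

We use two known results on the Restricted Laplacian with Neumann conditions.
\begin{itemize}
\item[(R1)] \cite{Fa}, see also \cite{AFR}. If $u\in\DR$ is bounded and $Au\in L^\infty(\R^n_+)$ weakly, then $u\in C^\delta_{\rm loc}(\overline{\R^n_+})$ for some $\delta>\max\{0,2s-1\}$.
\item[(R2)] \cite[Theorem 1.1 and Lemma 4.1]{FR}. There is $\alpha_s\in(0,1-s)$, with $2s+\alpha_s>1$, such that the following holds for bounded smooth domains $\Omega$ and for $0<\alpha<\alpha_s$, $2s+\alpha\ne1$. If $w\in H^s(\Omega)$, $g\in C^\alpha(\overline\Omega)$ and $\mathcal E_s(w,\f;\Omega^2)=\int_\Omega g\f$ for all $\f\in H^s(\Omega)$, then $w\in C^{2s+\alpha}(\overline\Omega)$. If $2s+\alpha>1$, then also $\partial_\nu w=0$. Moreover, the Restricted Laplacian $A_\Omega$ of $\Omega$ maps smooth functions with zero normal derivative into $C^\alpha(\overline\Omega)$.
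\end{itemize}

\noindent{\bf Proof of Lemma \ref{L:reg}.}
Test the equation with $\psi(u)$, where $\psi(\tau)=\tau\min\{\tau,L\}^{2\varrho-2}$ and $\varrho\ge1$. The inequality $(\tau-\tau')(\psi(\tau)-\psi(\tau'))\ge\big(\int_{\tau'}^\tau\sqrt{\psi'}\big)^2$ and the Sobolev inequality give
$$
\big\|u\min\{u,L\}^{\varrho-1}\big\|^2_{p+1}\le c\varrho^2\int_{\R^n_+}u^{p-1}\big(u\min\{u,L\}^{\varrho-1}\big)^2.
$$
Since $u^{p-1}\in L^{n/2s}$, the usual Brezis--Kato and Moser iterations yield $u\in L^\infty(\R^n_+)$. In the Semirestricted case, test functions supported in $\R^n_-$ give \eqref{eq:P}, so $u$ is bounded on $\R^n$. The Kelvin transform of $u$ is a solution too, hence it is bounded. Thus $u\le cU_s$ in $\R^n_+$.

By the interior regularity theory for $\Ds$ and by \eqref{eq:A}, the equation holds pointwise in $\R^n_+$. It cannot hold at a zero of $u$. So $u$ is positive, and then smooth, in $\R^n_+$.

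From now on we consider the Restricted case. Put $h=u/U_s$, $\f=(\eps-h)_+$ and $d\mu_0=U_s^{p+1}dx$. From $|x-y|^2\le(1+|x|^2)(1+|y|^2)$ we get $J(x,y)\ge C_{n,s}U_s^p(x)U_s^p(y)$. Lemma \ref{L:gs} with $w=U_s$ then gives
$$
0\le E_{\rm R}(u,\f U_s)=E_{U_s}(h,\f)+\int Vh\f\,d\mu_0\le\Big(\eps\|V\|_\infty-C_{n,s}\int(h-\eps)_+\,d\mu_0\Big)\int\f\,d\mu_0.
$$
For small $\eps$ the bracket is negative. So $\f=0$, and $u\ge\eps U_s$.

Finally, take a radial function $\eta\in C_0^\infty(B_R)$ and a bounded smooth domain $\Omega$ with $B^+_{2R}\subset\Omega\subset\R^n_+$. Then $\partial_\nu\eta=0$ on $\partial\Omega$. By direct computation, $w=\eta u$ solves the problem in (R2) with
$$
g=\eta u^p+uA_\Omega\eta-\eta\int_{\R^n_+\setminus\Omega}(u(x)-u(y))J\,dy-\int_\Omega(u(x)-u(y))(\eta(x)-\eta(y))J\,dy.
$$
Suppose that $u\in C^\delta(\overline\Omega)$ with $\max\{0,2s-1\}<\delta<1$. To compare the values of the last integral at $x$ and $\tilde x$, split it at $|y-x|=2|x-\tilde x|$. One finds that $g\in C^\alpha(\overline\Omega)$ for any $\alpha<\min\{\delta,\delta+1-2s,\alpha_s\}$. Since $R$ and $\eta$ are arbitrary, (R2) gives $u\in C^{2s+\alpha}_{\rm loc}(\overline{\R^n_+})$. Starting from (R1), we reach $2s+\alpha>1$ after finitely many steps. Then (R2) also gives $\partial_1u=0$ on $\partial\R^n_+$.
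\QED

\section{The projector $\Pi$}\label{A:Pi}

\noindent{\bf Proof of Lemma \ref{L:Pi}.}
Assume first that $h$ is bounded, and put $g=\Pi h$. We regard $\mu$ as a measure on $(0,1)$. In the variable $\mu((0,t))$, the primitive of $g$ is the greatest convex minorant of the primitive of $h$, see \cite{BBBB}. So $g$ is bounded, and
$$M(t)=\int_0^t(h-g)\,d\mu$$
is nonnegative and vanishes at $0$ and $1$. Moreover, $g$ is constant on each component $I$ of $\{M>0\}$, and $g=h$ almost everywhere outside these intervals.

Let $d\nu=t^{n/2-1}dt$. By \eqref{eq:mean} with $d=n$, on radial functions we have $E_w=\sum_{j\ge0}c_jE^j$ with $c_j>0$, where
$$
E^j(h)=\frac12\iint(h(t)-h(z))^2w(t)w(z)J_j(t,z)\,d\nu(t)d\nu(z),\qquad J_j=\frac{\min\{t,z\}^j}{\max\{t,z\}^{b+j}}.
$$
Since $b<n$, each $J_j$ is integrable with respect to $\nu\otimes\nu$. Therefore
$$
E^j(g,h-g)=c\int(h-g)\,\zeta\,d\mu,\qquad\zeta(t)=\int(g(t)-g(z))\,\frac{J_j(t,z)}{f(t)}\,w(z)\,d\nu(z),
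$$
with $\zeta\in L^1(\mu)$.

Let $t$ vary in a component $I$. Points $z\in I$ do not contribute to $\zeta(t)$. If $z$ lies to the right of $I$, then $g(t)-g(z)$ is a nonpositive constant, and $J_j/f=z^{-b-j}t^j/f(t)$ is nondecreasing in $t$. If $z$ lies to the left of $I$, then $g(t)-g(z)$ is a nonnegative constant, and $J_j/f=z^jt^{-j}/(t^bf(t))$ is nonincreasing in $t$. So $\zeta$ is nonincreasing on $I$. Since $M\ge0$ vanishes at the ends of $I$, it follows that
$$\int_I(h-g)\,\zeta\,d\mu=\int_I\zeta\,dM\ge0.$$
Thus $E^j(g,h-g)\ge0$, that is, $E^j(g)+E^j(h-g)\le E^j(h)$. Summing over $j$ proves the lemma for bounded $h$. In general, apply this to the truncations of $h$, which do not increase $E_w$, and use the continuity of $\Pi$ and Fatou's lemma.
\QED

\end{document}
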